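\documentclass{llncs}
\usepackage{amsmath}
\usepackage{amssymb}

\begin{document}

\title{Provably secure Pseudo-Random Bit Generation based on 2D chaotic maps of logistic type and its Extension to all non-invertible polynomial maps of the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Provably secure PRBG based on 2D maps of logistic type}
\institute{}
\maketitle

\begin{abstract}
Pseudo-Random Bit Generators (PRBG) built on chaotic maps are normally validated with a finite battery of statistical tests. In this work, the two symmetrically coupled logistic maps used by Pellicer-Lostao and L\'opez-Ruiz are iterated without rounding, modulo a product $N$ of two primes. The resulting PRBG is proved to pass every polynomial-time test, assuming only that factoring is hard. No iterate is skipped, and each one yields $\Theta(\log\log N)$ bits. If a constant number of modular additions is inserted after each iteration, the same holds for every polynomial map of the plane with rational coefficients and topological degree at least two. The key size and the computational cost are also calculated.
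\end{abstract}

\section{Introduction}

Keys, nonces and keystreams are usually drawn from a Pseudo-Random Bit Generator (PRBG), and a weakness of the generator is inherited by every protocol built on it. Test suites can reveal such a weakness, but they cannot exclude one. The cryptographic requirement, due to Blum, Micali and Yao~\cite{bm,yao}, is that all efficient tests be passed.

Many PRBG have been derived from chaotic systems (see~\cite{li} for a survey), nearly always with experimental evidence only. Bahi et al.~\cite{bahi} do prove security, but for a chaotic post-treatment of a generator which is already secure. Security proofs for iterated polynomials are known for power maps, as in the Blum--Blum--Shub generator~\cite{bbs,acgs}, which permutes a group, and for random quadratic systems in many variables~\cite{quad}. There are also general constructions from one-way functions~\cite{hhr,hrv,vz}. They rehash or replace the argument between evaluations, so they do not follow the orbits of the map.

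In 2008 Pellicer-Lostao and L\'opez-Ruiz~\cite{pl} adapted an algorithm of Suneel~\cite{suneel} to two systems of coupled logistic maps. Their generator spends $P$ iterations per bit, and it passed the NIST suite from values of $P$ between 83 and 105 onwards. They suggested that a certain finite automaton might be a sufficient condition for extending the method to other maps, which would make it \emph{chaotic-system-free}. Their sequel~\cite{pl2} enlarges the key space, again on experimental evidence.

The present paper obtains both properties as theorems, for a redesigned generator that computes modulo $N=pq$. If factoring is hard, the orbits of the same two systems give sequences that pass all polynomial-time tests, with $P=1$ and many bits per iteration (Theorem~\ref{t1}). For other polynomial maps, it is sufficient that a generic point have two or more complex preimages (Theorem~\ref{t2}). To our knowledge, Theorem~\ref{t1} is the first proof of security under factoring for unperturbed orbits of a fixed polynomial map that does not come from a group law. Either generator gives a stream cipher when its output is used as the keystream.

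The paper is organized in the following way. Section 2 describes chaotic maps in exact arithmetic, and Section 3 the class of tests. Section 4 builds the PRBG and states the theorems, which are proved in Section 5. Section 6 deals with key size and cost, and Section 7 gives the conclusions.

\section{Chaotic Bit Generation in exact arithmetic}

Let $F$ be a polynomial map of the plane, with rational coefficients and with Jacobian determinant not identically zero. Its \emph{topological degree} is the number of complex preimages of a generic point. Here $F$ is called \emph{non-invertible} if this number is at least two.

In floating point, the orbit $X_{k+1}=F(X_k)$ suffers a dynamical degradation which is hard to control~\cite{degrad}. An alternative, used for Chebyshev maps in~\cite{kma}, is to reduce the exact rational orbit modulo an integer $N$. This defines a map
\[
f:\Omega\longrightarrow\Omega,\qquad \Omega=\mathbb Z_N^2 .
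\]
There is then no rounding, although different orbits can still merge. The uniform measure on $\Omega$ is denoted by $u$, and $\|\cdot\|$ is the norm of $L^2(u)$. Two known results will be used to control the merging.

\begin{enumerate}
\item \emph{Point counts} (Cafure and Matera~\cite{cm}). An affine variety $V$ over $\mathbb F_p$, of dimension $r$ and degree $d$, has at most $dp^r$ rational points. If it is absolutely irreducible, $r>0$ and $p>2(r+1)d^2$, then
\begin{equation}\label{lw}
\bigl|\#V(\mathbb F_p)-p^r\bigr|\le (d-1)(d-2)p^{r-1/2}+5d^{13/3}p^{r-1}.
\end{equation}
\item \emph{Expansion} (Margulis, Gabber and Galil; see~\cite[Theorem 8.2]{hlw}). Let us call \emph{shears} the eight permutations of $\Omega$ sending $(x,y)$ to
\[
(x\pm2y,\,y),\quad (x\pm(2y+1),\,y),\quad (x,\,y\pm2x),\quad (x,\,y\pm(2x+1)).
\]
A random shear turns a density $g$ of mean $\bar g$ into a density $g'$ with the same mean, and for every $N$
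\begin{equation}\label{gg}
\|g'-\bar g\|\le\kappa\,\|g-\bar g\|,\qquad \kappa=5\sqrt2/8<1 .
\end{equation}
\end{enumerate}

\section{Polynomial-time Statistical Tests}

From now on $N=pq$, where $p$ and $q$ are distinct random primes of $n$ bits, and $n$ is large. An algorithm is \emph{efficient} if it runs in probabilistic time polynomial in $n$. A quantity is \emph{negligible} if it is $O(n^{-a})$ for every $a$. The only unproved hypothesis of the paper is the usual one.

\medskip\noindent\textbf{Factoring assumption.} \emph{Every efficient algorithm factors $N$ with negligible probability.}\medskip

The assumption remains true if $p$ and $q$ are restricted to a set of primes of positive density, since this increases any probability by at most a constant factor.

A \emph{test} is an algorithm with output 0 or 1. Its \emph{advantage} between two distributions is the absolute difference of its acceptance probabilities. Consider a generator with public data $\pi$, which in $L$ rounds outputs a string $O$ and reaches a state $S_L$. It is \emph{secure for $L$ rounds} if every efficient test has negligible advantage between
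\[
(\pi,O,S_L)\qquad\text{and}\qquad(\pi,U,S_L),
\]
where $U$ is an independent uniform string. Thus $O$ passes the tests even when the final state is disclosed, a property known as forward security~\cite{by}.

The Goldreich--Levin theorem~\cite{gl} is needed in the following form. Given $\gamma>0$ and access to a randomized function $h:\mathbb F_2^{4n}\to\{-1,0,1\}$, one can compute a list in time polynomial in $n$ and $1/\gamma$. Any fixed $X$ with $|\mathbb E_r\,h(r)(-1)^{r\cdot X}|\ge\gamma$ is in this list with probability at least $1/2$. Its standard extension to several bits is recalled next.

\begin{lemma}\label{l1}
Let $M$ be a uniform binary $m\times4n$ matrix, and let $w$ be uniform in $\mathbb F_2^m$. Given access to a randomized predicate $\Phi$, one can compute a list in time polynomial in $n$, $2^m$ and $1/\gamma$, such that any fixed $X$ with $|\mathbb E\,\Phi(M,MX)-\mathbb E\,\Phi(M,w)|\ge\gamma$ is in the list with probability at least $1/2$.
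\end{lemma}

\begin{proof}
For $a\in\mathbb F_2^m\setminus\{0\}$, let $h_a(r)=\Phi(M,w)(-1)^{a\cdot w}$, with $M$ drawn subject to $a^TM=r$. Fourier inversion in $w$ gives
\[
\mathbb E\,\Phi(M,MX)-\mathbb E\,\Phi(M,w)=\sum_{a\ne0}\mathbb E_r\,h_a(r)(-1)^{r\cdot X}.
\]
Apply the theorem to every $h_a$ with threshold $\gamma2^{-m}$, and join the lists.\qed
\end{proof}

\section{Pseudo-Random Bit Generation based on two-dimensional maps of logistic type modulo $N$}

The systems used in~\cite{pl} were introduced by L\'opez-Ruiz and P\'erez-Garc\'{\i}a~\cite{lp}:
\begin{equation}
\begin{aligned}
T_A(x,y)&=\bigl(\lambda(3y+1)x(1-x),\ \lambda(3x+1)y(1-y)\bigr),\\
T_B(x,y)&=T_A(y,x).
\end{aligned}
\end{equation}
Here $\lambda$ is any fixed non-zero rational number, for example $\lambda=1.07$.

The generator follows $t$ orbits in parallel. For constants $\mu>0$ and $0<\eta<1$, put
\[
t=\lceil(\log_2n)^2\rceil,\qquad m=\lceil\mu\log_2n\rceil,\qquad s=\lfloor\eta t/2\rfloor .
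\]
The public data are $N$ and a uniform binary $m\times4n$ matrix $M$. The factors of $N$ are never used. The key consists of independent uniform points $X_1,\dots,X_t\in\Omega$, each written as a vector of $4n$ bits. One round passes through three blocks.

\begin{enumerate}
\item \emph{Sub-space decision.} Each orbit gives the symbol $w_j=MX_j$, read as an element of the field $\mathbb F_{2^m}$.
\item \emph{Mixing.} With fixed distinct $\zeta_1,\dots,\zeta_t\in\mathbb F_{2^m}^*$, a word of $sm$ bits is formed:
\begin{equation}\label{mix}
W=\mathrm{Mix}(w_1,\dots,w_t)=\Bigl(\sum_{j=1}^t\zeta_j^{\,i}w_j\Bigr)_{0\le i<s}.
\end{equation}
\item \emph{Iteration.} Each $X_j$ is replaced by $f(X_j)$ and then moved by $c$ shears. The first $3ct$ bits of $W$ select these shears, three bits for each. The rest of $W$ is the output.
\end{enumerate}

The case $c=0$ is called the \emph{free mode}. In it the orbits are those of $f$, and all of $W$ is output. The case $c>0$ is the \emph{controlled mode}.

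For long sequences, the free mode is run in stages of $K=\lfloor n/14\rfloor$ rounds. In each stage $3t^2$ output bits are withheld. At the end of the stage they select $t$ shears for each orbit, which give the next initial conditions.

\begin{theorem}\label{t1}
Let $F$ be $T_A$ or $T_B$, with any rational $\lambda\ne0$, and take $\eta=1/5$ and any $\mu>0$. Under the factoring assumption, the free mode is secure for $K$ rounds. When run in stages, it is secure for any polynomial number of them. It outputs $(1/10-o(1))\,m$ bits per evaluation of the map.
\end{theorem}

\begin{theorem}\label{t2}
For every non-invertible polynomial map $F$ of the plane over $\mathbb Q$, there are constants $c$, $\eta$ and an efficiently recognizable set of primes of positive density with the following property. Let $p$ and $q$ be drawn from this set, and let $\mu>0$. Under the factoring assumption, the controlled mode is secure for any polynomial number of rounds. It outputs $(\eta/2-o(1))\,m$ bits per evaluation of the map.
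\end{theorem}

The mixing block has a precise purpose. A preimage under $f$ helps to factor $N$ when it is not the only one, and for maps such as $T_A$ it may well be the only one. So just a fraction of the symbols $w_j$ is protected by factoring, and their positions are not known. Any $s$ columns of (\ref{mix}) form an invertible Vandermonde matrix. Hence $W$ is uniform as soon as $s$ of the symbols are uniform and independent, whatever fixed values the others take. This use of codes comes from~\cite{chor}.

\section{Pseudo-Random Sequences under all efficient tests}

A criterion valid for any map is proved first. It is then verified for Systems A and B, and finally for general maps.

\subsection{From a test to a factor of $N$}

The first step turns a test into an inverter that works on almost all states. Extraction across parallel copies is as in~\cite{hrv,vz}, and the gradual construction of the inverter follows the idea of Holenstein's uniform hard-core lemma~\cite{hol}.

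Let $\Lambda$ be a deterministic program that maps points of $\Omega$ to lists. It \emph{misses} $X$ if $X\notin\Lambda(f(X))$.

\begin{lemma}\label{l2}
Fix $N$, and let $X_1,\dots,X_t$ be independent with an efficiently samplable law $\nu$. Suppose that an efficient test has advantage at least $\varepsilon\ge2e^{-\eta t/8}$ between
\[
\bigl(M,f(X_1),\dots,f(X_t),\mathrm{Mix}(MX_1,\dots,MX_t)\bigr)
\]
and the same tuple with an independent uniform last entry. Then one can build a program $\Lambda$ which, with probability at least $1/2$, misses a set of $\nu$-measure less than $\eta$. The times needed to build and to run it are polynomial in $n$ and $1/\varepsilon$.
\end{lemma}

\begin{proof}
Put $\gamma=\varepsilon/(4t)$. Start with the program that returns the empty list, and enlarge it $R=\lceil4/\gamma\rceil$ times as described below. Suppose that the current program misses measure at least $\eta$.

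For $0\le i\le t$, let $P_i$ be the acceptance probability when $w_j$ is a fresh uniform symbol for every missed $X_j$ with $j\le i$, and $w_j=MX_j$ otherwise. By the Chernoff bound, at least $s$ points are missed, except with probability $e^{-\eta t/8}\le\varepsilon/2$. In that event, for $i=t$, the mixed word is uniform given $M$ and all the $X_j$. Hence $|P_0-P_t|\ge\varepsilon/2$.

Draw a \emph{context} $\omega$. It consists of a uniform index $i\in\{1,\dots,t\}$, the points $X_j$ for $j\ne i$, and a uniform symbol for each missed $X_j$ with $j<i$. Let $\Phi_{\omega,Y}(M,w)$ be the answer of the test when position $i$ carries the image $Y$ and the symbol $w$. Every other position carries $f(X_j)$, together with its stored symbol if it has one and $MX_j$ otherwise. Put
\[
\delta(\omega,X)=\mathbb E\,\Phi_{\omega,f(X)}(M,MX)-\mathbb E\,\Phi_{\omega,f(X)}(M,w).
\]
The experiments $i-1$ and $i$ differ only when $X_i$ is missed. So, for $X$ with law $\nu$,
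\[
\bigl|\mathbb E_{\omega,X}\bigl[\mathbf 1_{X\text{ missed}}\,\delta(\omega,X)\bigr]\bigr|=|P_0-P_t|/t\ge2\gamma .
\]
As $|\delta|\le1$, with probability at least $\gamma$ the point $X$ is missed and $|\delta(\omega,X)|\ge\gamma$.

Now add to $\Lambda(Y)$ the list given by Lemma~\ref{l1} for $\Phi_{\omega,Y}$, with $\omega$ and all random coins drawn once and stored. The missed measure decreases by at least $\gamma/2$ in expectation. The old program is called only while drawing $\omega$, so the running times of the successive parts just add. They are polynomial because $2^m=O(n^\mu)$.

The missed measure never increases, and its total decrease is at most 1. If $\rho$ is the probability that it is still at least $\eta$ at the end, then $R\rho\gamma/2\le1$. Thus $\rho\le1/2$.\qed
\end{proof}

Let $\nu_k$ be the law of one orbit after $k$ rounds when its shears are truly random. For a constant $\Delta$, let $H$ be the set of points whose fibre $f^{-1}(f(X))$ has between 2 and $\Delta$ elements.

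\begin{proposition}\label{crit}
Let $L$ and $B$ be polynomially bounded in $n$. Suppose that, for all but a negligible fraction of the moduli and for all $k<L$,
\begin{equation}\label{cond}
\nu_k(H)\ge2\eta,\qquad \nu_k(S)\le B\sqrt{u(S)}+\eta/2\quad\text{for all }S\subseteq\Omega .
\end{equation}
Then, under the factoring assumption, the generator is secure for $L$ rounds.
\end{proposition}

\begin{proof}
Let $\mathcal G_k$ be the law of $(N,M,O,S_L)$ when the words $W$ of the first $k$ rounds are replaced by fresh uniform words. It is enough to show that $\mathcal G_0$ and $\mathcal G_L$ are indistinguishable. Indeed, overwriting $O$ with uniform bits leaves $\mathcal G_L$ unchanged and turns $\mathcal G_0$ into $(N,M,U,S_L)$.

Suppose that an efficient test has advantage at least $\varepsilon=n^{-a}$ between them, for infinitely many $n$. Given $N$, choose $k\in\{0,\dots,L-1\}$ uniformly. With probability at least $\varepsilon/(2L)$ over $N$ and $k$, the advantage between $\mathcal G_k$ and $\mathcal G_{k+1}$ for this modulus is at least $\varepsilon/(2L)$. This exceeds $2e^{-\eta t/8}$ for large $n$.

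In both experiments, the points after $k$ rounds are independent with law $\nu_k$. They are also independent of $M$ and of the earlier output, which is uniform. Everything later can be computed from $M$, the images $f(X_j)$ and the next word $W$. So Lemma~\ref{l2} applies, and with probability at least $1/2$ it gives a program $\Lambda$ missing $\nu_k$-measure less than $\eta$. Let $S$ be the set of points of $H$ that are not missed. By (\ref{cond}), $\nu_k(S)\ge\eta$, and hence $u(S)\ge\eta^2/(4B^2)$.

The last step is Rabin's argument~\cite{rabin}, which was applied to other polynomials in~\cite{se}. Draw $Z$ uniformly in $\Omega$, put $Y=f(Z)$, and let $Z'$ be the first preimage of $Y$ in $\Lambda(Y)$. With probability at least $u(S)$ we have $Y\in f(S)$, and then $Z'$ exists. Given such a $Y$, the point $Z$ is uniform in a fibre with between 2 and $\Delta$ elements. This fibre is the product of a fibre modulo $p$ and a fibre modulo $q$. So one of its elements agrees with $Z'$ modulo exactly one of the primes, and $Z$ is that element with probability at least $1/\Delta$. The greatest common divisor of $N$ and the two coordinates of $Z-Z'$ is then $p$ or $q$.

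Up to a negligible term, $N$ is factored with probability at least $\varepsilon\eta^2/(16LB^2\Delta)$. This contradicts the assumption.\qed
\end{proof}

\subsection{Free orbits of Systems A and B}

To verify (\ref{cond}) one has to know how fast orbits merge. This is read from the Galois groups of the iterates, a method developed in one variable by Odoni~\cite{odoni}, Bach~\cite{bach} and Juul et al.~\cite{jkmt}. In the plane the critical points form a curve, and its images will be told apart by their branches at infinity.

Let $\theta_\pm=(-1\pm\sqrt{73})/18$ be the roots of $9\theta^2+\theta-2$, and put
\[
\xi_\pm=9^5(3\theta_\pm+1)\,\theta_\mp^2(1-\theta_\mp)^2,\qquad E=\bigl(\xi_+^{3^K}-\xi_-^{3^K}\bigr)^2 .
\]
The $\xi_\pm$ are conjugate algebraic integers with $\xi_+>0>\xi_-$. So $E$ is a positive integer, and $\log E=O(3^K)$. A prime $p>73$ is called \emph{good} if it divides neither $E$ nor the numerator or denominator of $\lambda$. Only $O(3^{n/14})$ primes are not good, which is a negligible fraction of the $n$-bit primes.

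Let $p$ be good, and let $T=T_A$ act on the plane over $\overline{\mathbb F}_p$. The preimages of the generic point under $T^0,T^1,\dots,T^j$ form a rooted tree of height $j$. The Galois group $G_j$ of $T^j$ acts on this tree.

\begin{lemma}\label{l3}
The map $T$ is finite of degree 5. For $1\le j\le K$, $G_j$ is the full automorphism group of the $5$-ary tree of height $j$.
\end{lemma}

\begin{proof}
\emph{Step 1: the degree.} Write $T(x,y)=(x',y')$. Suppose that a valuation ring of $\overline{\mathbb F}_p(x,y)$ contains $x'$ and $y'$ but not $x$. Then $y(1-y)=y'/(\lambda(3x+1))$ lies in its maximal ideal, so $y$ reduces to 0 or 1 and $3y+1$ is a unit. It follows that $x'$ is not in the ring, a contradiction. Hence $x$, and by symmetry $y$, is integral over $\overline{\mathbb F}_p[x',y']$, and $T$ is finite.

The Jacobian determinant of $T$ is $\lambda^2J$, where
\[
J=(1+x-6x^2)(1+y-6y^2)-9x(1-x)y(1-y).
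\]
The preimages of the origin are $(0,0)$, $(1,0)$, $(0,1)$, $(1,1)$ and $(-\frac13,-\frac13)$. At these points $J$ equals $1$, $-4$, $-4$, $16$ and $-\frac{16}9$. So $T$ is separable of degree 5, and no fibre has more than 5 points.

\emph{Step 2: the critical curve.} Let $C$ be the curve $J=0$. The polynomial $J$ is symmetric of bidegree $(2,2)$, and its coefficient of $x^2$ is $3(9y^2+y-2)$. So the closure of $C$ in $\mathbb P^1\times\mathbb P^1$ has exactly four points at infinity, $(\infty,\theta_\pm)$ and $(\theta_\pm,\infty)$, and it crosses the lines at infinity transversally there. Every component of $C$ reaches infinity, so $J$ has no repeated factor.

The branch at $(\infty,\theta)$, with $\theta=\theta_\pm$, is $x=\tau^{-1}$, $y=\theta+O(\tau)$, for a local parameter $\tau$. When both coordinates have poles, the leading part of $T$ is $-3\lambda(x^2y,xy^2)$. By induction, for $j\ge1$ the image of this branch under $T^j$ has leading terms
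\[
\bigl(\alpha_j\tau^{-a_j},\ \beta_j\tau^{-b_j}\bigr),\qquad a_j=\frac{3^j+1}2,\quad b_j=\frac{3^j-1}2,
\]
where
\[
\alpha_1=-\lambda(3\theta+1),\quad\beta_1=3\lambda\theta(1-\theta),\quad
\alpha_{j+1}=-3\lambda\alpha_j^2\beta_j,\quad\beta_{j+1}=-3\lambda\alpha_j\beta_j^2 .
\]
These coefficients are non-zero because $\theta\notin\{0,1,-\frac13\}$. On the image branch, the function $x^{b_j}/y^{a_j}$ takes the value $I_j(\theta)=\alpha_j^{b_j}/\beta_j^{a_j}$ at $\tau=0$. From $a_{j+1}=2a_j+b_j$ and $b_{j+1}=a_j+2b_j$ one gets
\[
I_1(\theta)=-\frac{3\theta+1}{9\lambda\theta^2(1-\theta)^2},\qquad I_{j+1}=-\frac{I_j^3}{3\lambda}.
\]
Since $p$ does not divide $E$, it follows that
\begin{equation}\label{inv}
I_j(\theta_+)/I_j(\theta_-)=(\xi_+/\xi_-)^{3^{j-1}}\ne1\qquad(1\le j\le K).
\end{equation}

\emph{Step 3: a new branch curve at each level.} Let $C_0$ be the component of $C$ through $(\infty,\theta_+)$. Let $\Gamma=T^j(C_0)$, and let $v$ be the place of $\Gamma$ below that branch. Suppose that $T^r(C')=\Gamma$, for a component $C'$ of $C$ and some $r\ge1$. Any place of $C'$ above $v$ is one of the four branches at infinity.

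At $v$, the ratio of the pole orders of $x$ and $y$ is $a_j/b_j=1+1/b_j$. For the images under $T^r$ of the branches $(\theta_\pm,\infty)$ this ratio is less than 1, and for those of $(\infty,\theta_\pm)$ it is $1+1/b_r$. Hence $r=j$, and by (\ref{inv}) the place is $(\infty,\theta_+)$. In particular $C'=C_0$, and $v$ has only one place above it. Its ramification index divides both $a_j$ and $b_j=a_j-1$, so it is 1. Therefore $T^j:C_0\to\Gamma$ is birational.

\emph{Step 4: a transposition.} The Jacobian determinant of $T^j$ is a constant times $\prod_{r=0}^{j-1}J\circ T^r$. Suppose that the factor $J\circ T^r$ vanishes on an irreducible curve $D$ with $T^j(D)=\Gamma$. Then $T^r(D)$ is a component of $C$ which $T^{j-r}$ maps onto $\Gamma$. By Step 3, $r=0$ and $D=C_0$.

So $C_0$ is the only ramified curve above $\Gamma$. It has residue degree 1, and the Jacobian vanishes on it to order exactly 1. Its ramification index $e$ is the same for $T^j$ as for $T$, so $e\le5<p$. The ramification is therefore tame, the order of vanishing is $e-1$, and $e=2$. Thus an inertia group over $\Gamma$ exchanges two leaves of the tree and fixes all the others.

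\emph{Step 5: the group.} These two leaves have the same parent, since all their other siblings are fixed. The group $G_j$ is transitive on the leaves, because the plane is irreducible. So the stabilizer of that parent is transitive on its five children. Join two of these children when their transposition belongs to $G_j$. The resulting graph is vertex-transitive and has an edge, so it is connected, 5 being prime.

Hence $G_j$ contains the symmetric group on these five leaves and, by conjugation, on the children of every vertex of level $j-1$. Since $G_j$ maps onto $G_{j-1}$, the lemma follows by induction from the trivial group $G_0$.\qed
\end{proof}

\begin{lemma}\label{l4}
Let $F$ be $T_A$ or $T_B$. Uniformly in the good $n$-bit primes $p$ and in $0\le j\le i\le K$,
\[
\#\{(X,Y)\in\mathbb F_p^2\times\mathbb F_p^2:\ F^i(X)=F^j(Y)\}=(j+1)\,p^2\,(1+o(1)).
\]
\end{lemma}

\begin{proof}
The exchange of coordinates $\sigma$ commutes with $T_A$, so $T_B^i=T_A^i\circ\sigma^i$. The two counts are therefore equal, and we take $F=T$.

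The variety $T^i(X)=T^j(Y)$ is given by two equations in four variables, and it is finite over the plane. So all its components are surfaces that dominate the plane. They correspond to the orbits of $G_i$ on pairs formed by a vertex of level $i$ and a vertex of level $j$. By Lemma~\ref{l3}, such an orbit is determined by the level of the last common ancestor, and there are $j+1$ of them.

Each component is identified by the least $r$ for which $T^{i-j+r}(X)=T^r(Y)$ holds on it. So it is fixed by Frobenius, and defined over $\mathbb F_p$. By B\'ezout's inequality, the degrees of the components add up to at most $d=9^K<2^{0.227n}$. Since $d^2=o(p^{1/2})$ and $d^{13/3}=o(p)$, (\ref{lw}) gives $p^2(1+o(1))$ points on each. Their pairwise intersections contain at most $d^2p=o(p^2)$ points in total.\qed
\end{proof}

\begin{proof}[of Theorem~\ref{t1}]
We may assume that $p$ and $q$ are good. In the free mode, $\nu_k$ is the product of the corresponding laws modulo $p$ and modulo $q$. For $k\le K$, Lemma~\ref{l4} with $i=j=k$ shows that its density $g_k$ satisfies
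\begin{equation}\label{coll}
\|g_k\|^2=N^2\sum_X\nu_k(X)^2=(k+1)^2(1+o(1)).
\end{equation}
By the Cauchy--Schwarz inequality, the second condition in (\ref{cond}) holds with $B=2K$.

For $k<K$, Lemma~\ref{l4} with $i=k+1$ and $j=1$ shows that, modulo $p$, the fibre through a $\nu_k$-random point has mean size $2+o(1)$. Its size lies between 1 and 5, so it is at least 2 with probability at least $1/4-o(1)$. The same holds independently modulo $q$. With $\Delta=25$ this gives $\nu_k(H)\ge7/16-o(1)>2/5$. Proposition~\ref{crit} now proves security for $K$ rounds.

The bits produced in a stage, including the withheld ones, can thus be replaced by uniform bits independent of $M$ and of the final points. By (\ref{gg}) and (\ref{coll}), $t$ random shears bring each final point within the negligible statistical distance $2(K+1)\kappa^t$ of a uniform one. So, given $N$ and $M$, the output of a stage together with the next key is indistinguishable from a uniform string together with an independent uniform key. Making this replacement one stage at a time proves security for polynomially many stages. Each stage makes $Kt$ evaluations and outputs $Ksm-3t^2=(1/10-o(1))Ktm$ bits.\qed
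\end{proof}

Equation (\ref{coll}) needs no hardness assumption. It measures the dynamical degradation exactly: in $k\le K$ iterations, an orbit loses $2\log_2(k+1)+o(1)$ bits of collision entropy.

\subsection{Controlled orbits of a general map}

For an arbitrary map the groups $G_j$ are not known, and the shears take over their role. Expander steps were interleaved with a one-way function in~\cite{gilvz}, and extracted bits are fed back as input in~\cite{vz}. Here a constant number of fed-back bits per evaluation is enough, because (\ref{cond}) does not require the state to be negligibly close to uniform.

\begin{proof}[of Theorem~\ref{t2}]
\emph{Step 1: bounded fibres.} The coordinates $x$ and $y$ are algebraic over the field generated by the two components of $F$. So there are identities $Q_1(F(X),x)=Q_2(F(X),y)=0$, where $Q_1$ and $Q_2$ are integer polynomials of positive degree in their last variable. Let $d_0$ be the product of these two degrees, and let $h$ be the product of the two leading coefficients. Then $h\circ F$ is a non-zero polynomial.

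Call $X\in\Omega$ \emph{regular} if $h(f(X))$ is non-zero modulo both primes. The irregular points have $u$-measure $O(2^{-n})$. The fibre through a regular point has at most $d_0$ elements modulo each prime. Take $\Delta=d_0^2$.

\emph{Step 2: many multiple fibres.} As $F$ is non-invertible, there are algebraic points $X^*\ne Y^*$ with $F(X^*)=F(Y^*)$, at both of which the Jacobian is non-zero. Let $\mathcal K$ be the number field generated by their coordinates. The set of primes in the theorem consists of those modulo which a fixed monic integer polynomial defining $\mathcal K$ has a root. It is efficiently recognizable, and it has positive density by Chebotarev's theorem.

For a large prime $p$ in this set, $(X^*,Y^*)$ reduces to an $\mathbb F_p$-point of the variety $F(X)=F(Y)$. At this point the variety is a smooth surface and its first projection is \'etale. The unique component $V$ through the point is fixed by Frobenius, and its degree is at most $(\deg F)^2$. By (\ref{lw}) it has $p^2(1+o(1))$ rational points.

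The surface $V$ lies neither in the diagonal nor in the set $h(F(X))=0$, so these contain only $O(p)$ of its rational points. Each $X$ occurs in at most $d_0$ of the remaining pairs. Combining these $X$ with the points that are regular modulo $q$ gives
\[
u(H)\ge\delta:=1/(2d_0).
\]

\emph{Step 3: the law of the state.} Take $\eta=\delta/4$, and choose $c$ with $2d_0\kappa^c\le\delta/4$. Let $g_k$ be the density of the part of $\nu_k$ that comes from orbits which were regular at all times before $k$. Its mean satisfies $\bar g_k\le1$. We claim that
\[
\|g_k-\bar g_k\|\le\delta/4,\qquad\text{and hence}\qquad\|g_k\|\le2 .
\]
This is clear for $g_0=1$. Restricting $g_k$ to the regular points and pushing it forward by $f$ multiplies its norm by at most $\sqrt\Delta=d_0$, by the Cauchy--Schwarz inequality on each fibre. After $c$ random shears, (\ref{gg}) gives $\|g_{k+1}-\bar g_{k+1}\|\le2d_0\kappa^c\le\delta/4$. This proves the claim.

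The mass removed in one step is $O(2^{-n/2})$, because $\|g_k\|\le2$. So $\bar g_k=1-o(1)$ for polynomially bounded $k$, and
\[
\nu_k(H)\ge\bar g_k\delta-\delta/4\ge2\eta,\qquad \nu_k(S)\le2\sqrt{u(S)}+o(1).
\]
Proposition~\ref{crit} applies with $B=2$. Each round makes $t$ evaluations and outputs $sm-3ct=(\eta/2-o(1))tm$ bits.\qed
\end{proof}

For Systems A and B one can take $X^*=(0,0)$ and $Y^*=(1,0)$, so there is no restriction on the primes. The same points serve for $(\lambda x(1-x),\lambda y(1-y))$. Theorem~\ref{t2} therefore also covers the ordinary logistic map, for every rational $\lambda\ne0$. It does not cover the H\'enon map, which has topological degree one and is easily inverted.

\section{Key size and computational cost}

An iteration of $T_A$ or $T_B$ takes at most six multiplications modulo $N$. The sub-space decision takes $m$ binary inner products, and a shear takes only additions. The mixing block takes $st$ multiplications per round in the small field $\mathbb F_{2^m}$. By Theorem~\ref{t1}, a long sequence of $\ell$ bits costs $(10+o(1))\,\ell/m$ iterations, against $P\ell$ in~\cite{pl}. Table~\ref{tab} collects the comparison.

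\begin{table}
\begin{center}
\begin{tabular}{|l|l|l|c|}
\hline
Generator & Maps & Tests passed & Bits per iteration\\
\hline
\cite{pl,pl2} & Systems A, B & Diehard, NIST (observed) & $1/P$\\
\cite{bbs,acgs} & $x^2$ & all efficient (factoring) & $\Theta(\log n)$\\
Theorem~\ref{t1} & Systems A, B & all efficient (factoring) & $\Theta(\log n)$\\
Theorem~\ref{t2} & any non-invertible $F$ & all efficient (factoring) & $\Theta(\log n)$\\
\hline
\end{tabular}
\end{center}
\caption{Scope, evidence and rate of the generators.}\label{tab}
\end{table}

An iteration modulo $N$ is much more expensive than one in floating point, so the table is not a comparison of running times. The rate has the same order as that of Blum--Blum--Shub and does not exceed it. The gain over that generator is in the class of maps.

The key space has $N^{2t}$ elements, and a key occupies $4nt=O(n\log^2n)$ bits. A count of keys only measures resistance to exhaustive search. The guarantee given here is that every efficient distinguishing attack yields an efficient algorithm for factoring $N$. The statements are asymptotic. The constants and the polynomial loss of the reduction are large and have not been optimized, so no concrete parameter sizes are proposed.

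\section{Conclusions}

A PRBG has been obtained from the coupled logistic maps of~\cite{pl} whose security reduces to factoring. It needs no sampling factor and produces logarithmically many bits per iteration. The underlying dynamical fact is that, for every rational $\lambda\ne0$, the iterates of these maps have the largest possible Galois groups in the range considered, so that their orbits merge slowly.

The controlled mode is chaotic-system-free within the non-invertible polynomial maps of the plane. It replaces the geometrical study of each attractor by one algebraic condition.

The results concern arithmetic modulo $N$. They do not certify the floating-point generator of~\cite{pl} or its automaton, and they give no protection against quantum attacks. Two problems remain for future work: to reach the same rate with a single orbit, and to extend the free mode beyond $O(n)$ iterations without renewing the initial conditions.

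\end{document}
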